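# An elementary proof of the Feng–Lo–Shen criterion for uniform Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Lo and Shen proved that the nonzero products of an irreducible or positively irreducible tuple of matrices all grow at one exponential rate, up to a bounded factor, if and only if the pressure satisfies $P(2)+P(6)=2P(4)$. Their proof and its later shortening rest on the subadditive thermodynamic formalism. We give a short, self-contained proof that uses only compactness and the inequality of arithmetic and geometric means.

## 1. Introduction

Let $\mathbf M=(M_1,\dots,M_k)$ be real $d\times d$ matrices. For a word $I=i_1\cdots i_n$ over $\{1,\dots,k\}$, put $|I|=n$ and $M_I=M_{i_1}\cdots M_{i_n}$. The empty word gives the identity $\mathrm{Id}$. We use the submultiplicative norm $\|A\|=\sum_{\alpha,\beta}|A_{\alpha\beta}|$; the statements do not depend on this choice. We write $x\asymp y$ if each quantity is at most a constant times the other.

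The tuple $\mathbf M$ is *irreducible* if its only common invariant subspaces are $0$ and $\mathbb R^d$. It is *positively irreducible* if the $M_i$ are nonnegative and, for all $\alpha,\beta$, some nonempty word $K$ has $(M_K)_{\alpha\beta}>0$. It has a *uniform Lyapunov exponent modulo $0$*, or briefly is *uniform*, if for some $\lambda\in\mathbb R$,
$$
\|M_I\|\asymp e^{\lambda|I|}\qquad\text{for all words $I$ with } M_I\ne0 .
$$

For $q>0$, the *pressure* is
$$
P(q)=\lim_{n\to\infty}\frac1n\log Z_n(q),\qquad Z_n(q)=\sum_{|I|=n}\|M_I\|^q .
$$
Since $Z_{m+n}\le Z_mZ_n$, Fekete's lemma shows that the limit exists in $[-\infty,\infty)$ and that $Z_n(q)\ge e^{nP(q)}$.

**Theorem 1.** *Let $\mathbf M$ be irreducible or positively irreducible. Let $0<a<c$, $0<s<1$ and $b=sa+(1-s)c$. Then $\mathbf M$ is uniform if and only if*
$$
P(b)=sP(a)+(1-s)P(c). \tag{1}
$$
*In particular, $\mathbf M$ is uniform if and only if $P(2)+P(6)=2P(4)$.*

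This is the general criterion of Feng, Lo and Shen [FLS, Theorem 1.8]. The form with arbitrary exponents is contained in their proof. Zhou [Z] showed that $P(q)=\log\rho(\sum_i M_i^{\otimes q})$ for even $q$, where $\rho$ is the spectral radius. So the criterion is checkable, and it answers the main question of [FLS] under both irreducibility hypotheses.

### Previous proofs

Protasov and Voynov [PV] gave a pressure criterion for the corresponding problem in which zero products are not allowed. Morris [M, Theorem 10] proved that an irreducible tuple has affine pressure exactly when, for some $\lambda$, all words satisfy $\rho(M_I)\in\{0,e^{\lambda|I|}\}$.

The proof of Theorem 1 in [FLS] uses three substantial results:

1. the subadditive variational principle [CFH];
2. the existence, Gibbs property and uniqueness of matrix equilibrium states [FL, FK];
3. a formula for the derivative of the pressure [F1].

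The shortest later argument I know is Nielsen's [N, Proposition 3.2], written for invertible irreducible tuples. It removes the third ingredient and quotes the first two.

### What is new

The contribution here is the proof in Section 2. It needs none of these three results, and uses no measures, entropy or ergodic theory. Its only tools are Fekete's lemma, the Arzelà–Ascoli theorem and the weighted AM–GM inequality. It treats both irreducibility hypotheses together and allows singular matrices and zero products.

The ingredients have precedents. Step 1 is a form of Feng's quasi-multiplicativity lemma [F2]. Eigenfunctions like those in Step 2 appear in work of Kusuoka [K], Protasov [P], and Guivarc'h and Le Page [GL]. Morris [M] uses the same series for $q=2$. Comparing eigenfunctions through the equality case of Hölder's inequality is a known way to prove strict convexity for random matrix products, under invertibility and proximality or under positivity assumptions [GL, XGL].

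The observation that makes those assumptions unnecessary is that equality is needed only along the orbit of a *single* point. The maximum point of a ratio of eigenfunctions supplies such an orbit, and irreducibility transfers the conclusion to all products.

Section 3 is a supplement, not needed for Theorem 1. It gives an elementary proof of the other criterion in [FLS], which applies only to nonnegative matrices. In one case I obtain that criterion with test length $d^2+d-1$ instead of the stated $d^2$; this is explained there.

## 2. Proof of Theorem 1

If all $M_i$ vanish, then $P\equiv-\infty$ and both conditions hold trivially. So assume that some $M_i\ne0$.

Let $N_n$ be the number of words of length $n$ with $M_I\neq0$, and let $h=\lim\frac1n\log N_n$, which exists by Fekete's lemma. If $\mathbf M$ is uniform, then $Z_n(q)\asymp N_ne^{\lambda qn}$. Hence
$$
P(q)=h+\lambda q, \tag{2}
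$$
and (1) follows.

For the converse, let $X$ be the closure of $\{tM_I: t\ge0,\ I\text{ a word}\}$. This set contains $\mathrm{Id}$, is closed under products and nonnegative scalar multiples, and has a compact unit sphere.

### Step 1. Irreducibility

*For each nonzero $B\in X$ there are a finite set $\mathcal K$ of words and a number $\delta>0$ such that*
$$
\max_{K\in\mathcal K}\|AM_KB\|\ge\delta\|A\|\qquad\text{for all }A\in X. \tag{3}
$$

First, every nonzero $A\in X$ satisfies $AM_KB\ne0$ for some word $K$.

- If $\mathbf M$ is irreducible, the columns of all the matrices $M_KB$ span a nonzero invariant subspace. This subspace is $\mathbb R^d$, so $A$ does not annihilate it.
- If $\mathbf M$ is positively irreducible, then $A$ and $B$ are nonnegative. Choose entries $A_{\alpha\beta}>0$ and $B_{\alpha'\beta'}>0$, and a word $K$ with $(M_K)_{\beta\alpha'}>0$.

Thus the open sets $\{A:AM_KB\ne0\}$ cover the unit sphere of $X$. Let $\mathcal K$ index a finite subcover. The left side of (3) is continuous and positive on this sphere, so it has a positive minimum $\delta$. Homogeneity gives (3).

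### Step 2. Eigenfunctions

*For each $q>0$, the pressure $P(q)$ is finite, and there is a continuous function $f_q$ on $X$, homogeneous of degree $q$, such that $f_q(B)\asymp\|B\|^q$ and*
$$
\sum_{|I|=n}f_q(M_IB)=e^{nP(q)}f_q(B)\qquad(B\in X,\ n\ge0). \tag{4}
$$

Put $\theta=e^{P(q)}\ge0$. For $t>\theta$, define
$$
F_t(B)=\sum_I t^{-|I|}\|M_IB\|^q,\qquad \varphi_t(B)=\frac{F_t(B)}{F_t(\mathrm{Id})}.
$$
The sum runs over all words and converges by the root test. As $t\downarrow\theta$,
$$
F_t(\mathrm{Id})=\sum_{n\ge0}t^{-n}Z_n(q)\longrightarrow\infty .
$$
This follows from $Z_n(q)\ge\theta^n$ if $\theta>0$, and from $Z_1(q)>0$ if $\theta=0$.

By writing each nonzero $M_I$ as $\|M_I\|A$, we see that $\varphi_t$ is a countable convex combination of the functions
$$
B\longmapsto\|AB\|^q,\qquad A\in X,\ \|A\|=1. \tag{5}
$$
These functions are uniformly bounded and equicontinuous on bounded sets, because $B\mapsto\|AB\|$ is $1$-Lipschitz and vanishes at $0$. By the Arzelà–Ascoli theorem, $\varphi_t$ converges along some sequence $t\downarrow\theta$ to a continuous function $f\ge0$ that is homogeneous of degree $q$.

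Splitting off the last letter of each nonempty word gives
$$
\sum_{i=1}^k F_t(M_iB)=t\bigl(F_t(B)-\|B\|^q\bigr).
$$
Divide by $F_t(\mathrm{Id})$ and pass to the limit. We get $\sum_i f(M_iB)=\theta f(B)$, and by iteration,
$$
\sum_{|I|=n}f(M_IB)=\theta^nf(B)\qquad(n\ge1).
$$

Now let $B\ne0$. By (3), every function $\varphi$ in (5) satisfies $\sum_{K\in\mathcal K}\varphi(M_KB)\ge\delta^q$. This inequality passes to convex combinations and limits. Hence $f(M_KB)>0$ for some $K$, and the last display forces $f(B)>0$.

Compactness and homogeneity now give $f(B)\asymp\|B\|^q$. Finally, $\theta f(\mathrm{Id})=\sum_if(M_i)>0$, so $P(q)$ is finite. Take $f_q=f$.

### Step 3. The maximum point

Assume (1). The ratio
$$
\frac{f_b}{f_a^{\,s}f_c^{\,1-s}}
$$
is continuous and homogeneous of degree $0$ on $X\setminus\{0\}$. It therefore attains its maximum at some $B\ne0$. Multiply the three functions by positive constants so that $f_a(B)=f_b(B)=f_c(B)=1$. Then
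$$
f_b\le f_a^{\,s}f_c^{\,1-s}\qquad\text{on }X. \tag{6}
$$

Fix $n$. For words $I$ of length $n$, put
$$
x_I=e^{-nP(a)}f_a(M_IB),\qquad y_I=e^{-nP(b)}f_b(M_IB),\qquad z_I=e^{-nP(c)}f_c(M_IB).
$$
By (4), each of these three families sums to $1$. By (1), (6) and the weighted AM–GM inequality,
$$
y_I\le x_I^{\,s}z_I^{\,1-s}\le sx_I+(1-s)z_I .
$$
Both outer expressions sum to $1$, so equality holds for every $I$. Equality in AM–GM means that $x_I=z_I$. Since $f_q\asymp\|\cdot\|^q$, it follows that
$$
M_IB=0\quad\text{or}\quad\|M_IB\|\asymp e^{\lambda|I|},\qquad\text{where }\lambda=\frac{P(c)-P(a)}{c-a}. \tag{7}
$$
The implied constants do not depend on $I$ or on $n$.

Finally, take the finite set $\mathcal K$ that Step 1 gives for this $B$. If $M_I\ne0$, then
$$
\|M_I\|\asymp\max_{K\in\mathcal K}\|M_{IK}B\|\asymp e^{\lambda|I|}.
$$
The first comparison follows from (3) and submultiplicativity. The second follows from (7), because the maximum is nonzero and $|K|$ is bounded. Thus $\mathbf M$ is uniform. $\qquad\blacksquare$

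**Remark.** Irreducibility was used only to obtain (3). In [FLS, Section 9] it is noted that the theorem also holds if, for some $m$ and some $\varepsilon>0$,
$$
\sum_{|K|\le m}\|M_{IKJ}\|\ge\varepsilon\|M_I\|\,\|M_J\|\qquad\text{for all words }I,J.
$$
This inequality implies (3) by homogeneity and continuity, so our proof covers that extension too.

## 3. Supplement: the eigenvector criterion

Let $\mathbf M$ be positively irreducible. Put $S=\sum_iM_i$ and $r=\rho(S)e^{-h}$. Since $S$ has no zero row, every nonzero product can be prolonged on the right. Hence $h$ is the entropy of the subshift used in [FLS], and $r$ is their $r(\mathbf M)$.

Call a nonempty word $J$ a *loop* if $(M_J)_{11}>0$. Let $Q$ be the average of $M_J$ over the loops of length at most $d^2$. A *class* is a strongly connected component $C\subseteq\{1,\dots,d\}$ of the directed graph of $Q$. Write $A^C$ for the corresponding diagonal block of a matrix $A$.

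If $Q^C\ne0$, let $u_C$ and $v_C$ be its positive right and left Perron eigenvectors. Normalize them by $v_C^{\top}u_C=1$, and extend them by zero outside $C$ when needed. Set
$$
L_C=\begin{cases}d^2&\text{if }1\notin C,\\ d^2+d-1&\text{if }1\in C.\end{cases}
$$

**Theorem 2.** *A positively irreducible tuple is uniform if and only if some class $C$ with $Q^C\ne0$ satisfies*
$$
v_C^{\top}M_Ju_C=r^{|J|}\qquad\text{for all loops $J$ with }|J|\le L_C. \tag{8}
$$
*In that case the identity holds for all loops.*

Theorem 1.7 of [FLS] states this with length $d^2$ in both cases. I do not prove that $d^2$ suffices when $1\in C$, and I could not recover that bound from their argument (Proposition 4.3, Step 5). That step uses $M_{jJ}^C=M_j^CM_J^C$ for words that are not loops. This identity fails, for example, for the matrix units $E_{12},E_{21}$ and $C=\{1\}$. The dimension count there also omits the stages at which an empty affine space becomes nonempty. None of this affects Theorem 1.

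The support observation and the rank-one argument below are taken from [FLS]. The existence of a suitable diagonal block also follows from [PV, Theorem 1]. The length bound is the standard rank argument for weighted automata.

**Proof.** Divide the $M_i$ by $r$, so that $\rho(S)=e^h$ and the right side of (8) becomes $1$. After multiplication by a scalar, the original $Q$ is a convex combination, with positive weights, of the rescaled $M_J$ over the same loops. Its classes and eigenvectors are unchanged.

We first observe that
$$
J\text{ is a loop and }(M_J)_{\alpha\beta}>0\quad\Longrightarrow\quad Q_{\alpha\beta}>0. \tag{9}
$$
To see this, draw an edge labelled $j$ from $(\gamma,\eta)$ to $(\gamma',\eta')$ whenever $(M_j)_{\gamma\gamma'}(M_j)_{\eta\eta'}>0$. This graph has $d^2$ vertices, and $J$ labels a walk from $(1,\alpha)$ to $(1,\beta)$. A shortest nonempty such walk has length at most $d^2$, which proves (9).

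*Necessity.* Suppose that $\mathbf M$ is uniform. Since $Z_n(1)=\|S^n\|$, we have $P(1)=h$, so $\lambda=0$ by (2). The norm is additive on nonnegative matrices. Hence the closed convex hull $\mathcal S$ of $\{M_J:J\text{ a loop}\}$ is a compact semigroup that does not contain $0$. By (9), its elements are simultaneously block triangular, with the classes as blocks.

Some class $C$ has $A^C\ne0$ for all $A\in\mathcal S$. Otherwise, choose for each class an element whose block on that class vanishes. The product of these elements is nilpotent, so $0\in\mathcal S$, a contradiction.

Thus $\mathcal S^C=\{A^C:A\in\mathcal S\}$ is a compact convex semigroup without $0$. By Gelfand's formula, all its elements, including $Q^C$, have spectral radius $1$. By Perron–Frobenius theory, the averages of the powers of $Q^C$ converge to $u_Cv_C^\top$, which therefore lies in $\mathcal S^C$. For every loop $J$ we get
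$$
1=\rho\bigl(u_Cv_C^\top M_J^C\bigr)=v_C^\top M_Ju_C .
$$

*From short loops to all loops.* Assume (8), and write $u=u_C$, $v=v_C$. Suppose that $J=j_1\cdots j_n$ is a shortest loop with $v^\top M_Ju\ne1$. Choose indices $1=\alpha_0,\alpha_1,\dots,\alpha_n=1$ with $(M_{j_t})_{\alpha_{t-1}\alpha_t}>0$, and put
$$
y_t=v^\top M_{j_1\cdots j_t},\qquad x_t=M_{j_{t+1}\cdots j_n}u\qquad(0\le t\le n).
$$
Then $y_tx_t\ne1$. If $t<t'$ and $\alpha_t=\alpha_{t'}$, deleting $j_{t+1}\cdots j_{t'}$ leaves a shorter loop or the empty word, so $y_tx_{t'}=1$.

Fix an index $\alpha$. The matrix $(y_tx_{t'}-1)$, indexed by the times at which the path visits $\alpha$, is triangular with nonzero diagonal. Its rank is at most $d+1$. So each index is visited at most $d+1$ times, and $n+1\le d(d+1)$.

If $1\notin C$, coordinate $\alpha$ contributes nothing to these products $y_tx_{t'}$. Indeed, $(y_t)_\alpha(x_{t'})_\alpha>0$ would give $\beta,\gamma\in C$ with $(M_J)_{\beta1}>0$ and $(M_J)_{1\gamma}>0$, and then (9) would put $1$ in $C$. In this case the rank is at most $d$, and $n+1\le d^2$.

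In both cases $n\le L_C$, contradicting (8). Thus $v^\top M_Ju=1$ for every loop.

*The lower bound.* If $M_I\ne0$, positive irreducibility gives words $K,K'$ from a fixed finite list such that $KIK'$ is a loop. Then $v^\top M_KM_IM_{K'}u=1$. Hence the norms of nonzero products are bounded away from $0$.

*The upper bound.* Choose a positive vector $w$ with $w^\top S=e^hw^\top$. Let $f(A)=w^\top A\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Then $f\asymp\|\cdot\|$ on $X$ and $\sum_if(M_iA)=e^hf(A)$. By the lower bound, $f\ge\varepsilon>0$ on nonzero products. For a product $A$, define
$$
g(A)=\limsup_{n\to\infty}e^{-nh}\,\#\{I:|I|=n,\ M_IA\ne0\}.
$$
The properties of $f$ give $g\le f/\varepsilon$, and Fekete's lemma gives $g(\mathrm{Id})\ge1$. Directly from the definition,
$$
g(A)\le g(\mathrm{Id}),\qquad e^hg(A)\le\sum_ig(M_iA).
$$

Let $\kappa\in(0,\infty)$ be the supremum of $g/f$ over nonzero products. The function $D=\kappa f-g$ is nonnegative and satisfies $\sum_iD(M_iA)\le e^hD(A)$. Hence $D(M_IA)\le e^{h|I|}D(A)$, and so
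$$
\kappa f(M_IA)\le g(\mathrm{Id})+e^{h|I|}D(A).
$$
Choose nonzero products $A_m$ with $D(A_m)/f(A_m)\to0$. After passing to a subsequence, $A_m/f(A_m)$ converges to a nonzero $B\in X$. Put $A=A_m$ in the last inequality, divide by $f(A_m)\ge\varepsilon$, and let $m\to\infty$. This gives
$$
\kappa f(M_IB)\le g(\mathrm{Id})/\varepsilon\qquad\text{for every word }I.
$$
By (3), the norms $\|M_I\|$ are bounded. Together with the lower bound, this shows that $\mathbf M$ is uniform. $\qquad\blacksquare$
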